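# Erasing Sheets: The Universal Property of 2-Tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez and Langford showed that 2-tangles in 4 dimensions form the free semistrict braided monoidal 2-category with duals on one unframed self-dual object. We give a short proof of their theorem. The topological input is, as before, the movie move theorem of Carter, Rieger and Saito. The main algebraic step is a lemma saying that a sheet without folds, lying behind or in front of the rest of a surface, can be erased when two movies are compared. With this lemma, only two movie moves need more than a few lines.

## 1 Introduction

Higher-dimensional algebra predicts that many structures in geometric topology are free. The model case is the category of tangles in 3 dimensions. By work of Turaev [T], Freyd and Yetter [FY] and Shum [S], one suitable object in a braided monoidal category with duals determines a functor out of this category, and hence a knot invariant. The tangle hypothesis of Baez and Dolan [BD] proposes a similar description of embedded manifolds in every dimension and codimension.

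For surfaces in 4 dimensions the first attempt was Fischer's [F]. Kharlamov and Turaev [KT] found that 1-morphisms must remember the heights of their critical points. Carter, Rieger and Saito [CRS] described isotopies of surfaces with such height information by 31 families of 'movie moves'. Baez and Langford [BL] then defined a 2-category $\mathcal T$ of unframed unoriented 2-tangles and established its universal property.

Their proof turns the movie moves into a presentation of $\mathcal T$ and checks thirty relations, with their mirror images, in an arbitrary target. The check is long, and their paper gives it in outline. Each relation has many versions. The coherence 2-morphisms of the braiding appear as padding, which must be cancelled in one relation after another. Many relations are rotated forms of an axiom and must be turned back before it applies.

We avoid most of this. We absorb the padding into a single definition and the Reidemeister II moves into the notation. We then show that the value of a movie with a fold-free rear or front sheet is determined by its first and last stills and the value of what remains when that sheet is erased. This settles seven families of moves, in all their versions, without computing either side. Among them are the tetrahedron move and the move taking a triple point across a fold.

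The definitions and the theorem are those of [BL], including the structure on $\mathcal T$ needed to state the theorem. We use neither their lemma on the writhing nor the results of their Sections 3 and 4. The link between particular moves and naturality of the braiding is due to Kapranov and Voevodsky [KV] and to [BL]. Our erasing lemma is a uniform version of that observation, and is related to Verdon's normal form for a string in a movie [V]. Gurski [G] used braid movie moves to prove coherence in the setting without duals. Our manipulations of adjoints are the usual calculus of mates [KS].

Section 2 describes $\mathcal T$ by movies and states the theorem of [CRS]. Section 3 assigns a value to each movie and proves the erasing lemma. Section 4 proves the universal property.

## 2 2-Tangles as Movies

We write $fg$ for $f$ followed by $g$. Juxtaposition also denotes horizontal composition, and a dot denotes vertical composition. The coordinates of the 4-cube are $x$ (depth), $y$ (left to right), $z$ (top to bottom) and $t$ (time).

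### 2.1 The 2-Category $\mathcal T$

The objects of $\mathcal T$ are the tensor powers $Z^n$ of a point $Z$. A 1-morphism is a tangle whose crossings and extrema have distinct heights. It is taken up to level-preserving isotopy, meaning isotopy that respects the projections to the $(y,z)$-square and the $z$-axis. Read downwards, such a tangle is a word in the *letters*
$$X_k,\qquad \bar X_k,\qquad \cap_k,\qquad \cup_k .$$
Here $k-1$ strands pass on the left, and the number on the right is determined by context. At $X=X^+$ the strand from the upper left goes behind, and at $\bar X=X^-$ it goes in front.

The word is a complete invariant. Given two tangles with the same word, we can match their critical heights, then match their diagrams by moving in $y$, and finally interpolate linearly in $x$. We call these words *stills*, and write $f^*$ for the reflection of $f$ in $z$.

A 2-morphism is a surface in the 4-cube running from one tangle to another, with straight edges at the top and bottom and a product structure near the boundary. It is taken up to isotopies that keep this form and are level preserving on the boundary. A generic surface gives a *movie*: a sequence of stills, each obtained from the last by an *event*. The events are the following replacements of a subword and their reverses, with any number of strands on either side. Throughout, $\epsilon=\pm$.

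- *Morse events:* the birth $1\to\cap\cup$ and the saddle $\cup\cap\to1$.
- *Cusps:* $\cap_1\cup_2\to1$ and $\cap_2\cup_1\to1$.
- *Kinks:* $\cap\to\cap X^\epsilon$ and $\cup\to X^\epsilon\cup$.
- *Reidemeister II events:* $1\to X^\epsilon X^{-\epsilon}$.
- *Passages:* $\cap_1X_2^\epsilon\to\cap_2X_1^{-\epsilon}$, $\;X_1^\epsilon\cup_2\to X_2^{-\epsilon}\cup_1$, and the Reidemeister III events $X_1^aX_2^bX_1^c\to X_2^cX_1^bX_2^a$ with $a=b$ or $b=c$.
- *Exchanges:* two consecutive letters, one lying to the left of the other, trade heights.

In a passage, a strand moves behind or in front of a single letter. A Reidemeister III event has two such descriptions, one using its rear strand and one using its front strand.

### 2.2 Movie Moves

A movie has a *rear sheet* at a given top endpoint if, in every still, the strand starting there has no extrema and goes behind at all its crossings. A *front sheet* is defined likewise. The *erasure* is the movie obtained by deleting this strand from every still and omitting the events that involve its crossings.

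We use the following result for surfaces with product boundary, as in [BL]. The numbers in brackets are those of [CRS], which are kept in [BL, §3.2]. In displaying a move we sometimes transpose invertible events from one side to the other, as (a) permits.

**Theorem 1** ([CRS, Theorems 3.5.4 and 3.5.5]). *Every movie represents a 2-morphism of $\mathcal T$, and every 2-morphism arises in this way. Two movies represent the same 2-morphism exactly when they are connected by the following local moves and their reflections in $z$ and $t$.*

(a) [1–5, 8, 9, 11, 15] An event that is not a Morse event, followed by its reverse, may be deleted.

(b) [16–20, 22, 31] Events in disjoint subwords may occur in either order. An event may occur before or after a letter to its left or right is exchanged past the affected subword.

(c) [23, 10] For a letter $f$, the movie $f\to ff^*f\to f$ that creates the first two letters and cancels the last two may be deleted. So may the swallowtail
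$$\cap\to\cap\cap_3\cup_2\to\cap\cap_1\cup_2\to\cap .$$

(d) [24, 26, 27, 29] The movies in each line are equal:
$$\begin{array}{lll}
\cap_1\to\cap_2\cup_1\cap_1\to\cap_2 &\text{and}& \cap_1\to\cap_1\cup_2\cap_2\to\cap_2,\\
\cap\to\cap X^\epsilon X^{-\epsilon}\to\cap X^{-\epsilon}&\text{and}&\cap\to\cap X^{-\epsilon},\\
1\to\cap\cup\to\cap X^\epsilon\cup\ \ (\text{kink on }\cap)&\text{and}&1\to\cap\cup\to\cap X^\epsilon\cup\ \ (\text{kink on }\cup),\\
\cup\cap\to\cup\cap X^\epsilon\to X^\epsilon&\text{and}&\cup\cap\to X^\epsilon\cup\cap\to X^\epsilon .
\end{array}$$

(e) [6, 7, 13, 14, 25, 28, 30] Seven moves, each equating two movies that have the same erasure with respect to rear sheets, or front sheets, at the same endpoint:

| Move | The sheet crosses | Erasure of either side |
|---|---|---|
| 6 | a triple point | one Reidemeister III event |
| 7 | a branch point | one kink |
| 13 | a cusp | one cusp |
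| 14 | a point where a double curve crosses a fold | one passage |
| 25 | an extremum of a double curve | one Reidemeister II event, or none |
| 28 | a birth | one birth |
| 30 | a saddle | one saddle |

(f) [21] The pair of exchanges $\cap_3\cup_1\to\cup\cap\to\cap_1\cup_3$ equals
$$\begin{aligned}\cap_3\cup_1&\to\cap_3X_2\bar X_2\cup_1\to\cap_2\bar X_3\bar X_2\cup_1\to\cap_2\bar X_3X_1\cup_2\\&\to\cap_2X_1\bar X_3\cup_2\to\cap_1\bar X_2\bar X_3\cup_2\to\cap_1\bar X_2X_2\cup_3\to\cap_1\cup_3 .\end{aligned}$$

(g) [12] The pair of cusps $\cap_1\cup_2\to1\to\cap_2\cup_1$ equals each of
$$\cap_1\cup_2\to\cap_1X_2^\epsilon\cup_2\to\cap_2X_1^{-\epsilon}\cup_2\to\cap_2X_2^\epsilon\cup_1\to\cap_2\cup_1,$$
$$\cap_1\cup_2\to\cap_1X_1^{-\epsilon}\cup_2\to\cap_1X_2^\epsilon\cup_1\to\cap_2X_1^{-\epsilon}\cup_1\to\cap_2\cup_1 .$$

The sheet in (e) is easy to find. In each of these moves the pieces of surface are linearly ordered by depth, and at most one piece has a fold. So the frontmost or the rearmost piece has none. For example, move 13 equates
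$$\cap_1X_2\cup_3\to\cap_1\bar X_3\cup_2\to\bar X_1\cap_1\cup_2\to\bar X_1$$
with
$$\cap_1X_2\cup_3\to\cap_2\bar X_1\cup_3\to\cap_2\cup_3\bar X_1\to\bar X_1 .$$
The first strand gives a front sheet, and both movies erase to $\cap_1\cup_2\to1$.

Reflections in $x$ and $y$ add nothing to the list. On (f), for instance, reflection in $x$ acts as reflection in both $z$ and $t$, and reflection in $y$ acts as reflection in $t$ up to (b).

### 2.3 Braiding and Duals in $\mathcal T$

We need the following parts of the structure that [BL] puts on $\mathcal T$. One has $Z^*=Z$, $i_Z=\cap$, $e_Z=\cup$ and $R_{Z,Z}=X$. The dual of a movie is its reverse. The triangulator $T_Z$ is the cusp $\cap_1\cup_2\to1$, and the writhing $W_Z$ is the kink $\cap\to\cap X$.

The unit $1\to ff^*$ of a letter is a Morse or Reidemeister II event, and the tensorator of two letters is an exchange. Units and tensorators of longer words are composites of these. For $Y\in\{X,\bar X,\cap,\cup\}$, the 2-morphisms $R_{Z,Y}$ and $R_{Y,Z}$ move a strand behind $Y$ and in front of $Y$, respectively. Each consists of one passage, together with one Reidemeister II event if $Y$ is an extremum.

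## 3 Evaluating Movies

### 3.1 Braided Monoidal 2-Categories with Duals

Let $\mathcal B$ be a semistrict braided monoidal 2-category [KV, BN, C] with duals [BL]. We recall the structure we use.

For $f\colon A\to A'$ and $g\colon C\to C'$ there are 2-isomorphisms
$$\Sigma_{f,g}\colon(A\otimes g)(f\otimes C')\Rightarrow(f\otimes C)(A'\otimes g),$$
$$R_{A,g}\colon(A\otimes g)R_{A,C'}\Rightarrow R_{A,C}(g\otimes A),\qquad R_{f,C}\colon(f\otimes C)R_{A',C}\Rightarrow R_{A,C}(C\otimes f).$$
They are *natural*: they commute with 2-morphisms in $f$ and $g$. They are *multiplicative*: they send identities to identities and composites to pasting composites. The tensorator $\Sigma$ is compatible with tensoring by objects. There are also 2-isomorphisms
$$\tilde R_{(A|C,D)}\colon(R_{A,C}\otimes D)(C\otimes R_{A,D})\Rightarrow R_{A,C\otimes D},$$
$$\tilde R_{(A,C|D)}\colon(A\otimes R_{C,D})(R_{A,D}\otimes C)\Rightarrow R_{A\otimes C,D}.$$
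Each $R$ or $\tilde R$ with the unit object $I$ as an argument is an identity. We quote the other braiding axioms where they are needed, under their usual names. They are symmetric under reversing the tensor product.

Duality is an involution $*$ at each level. It reverses tensor products of objects, composition of 1-morphisms and vertical composition. It preserves identities and horizontal composition, and on 1- and 2-morphisms it commutes with tensoring by objects.

Each 1-morphism has a unit $i_f\colon1\Rightarrow ff^*$ and a counit $e_f=i_{f^*}^*$. These satisfy the triangle identities, commute with tensoring by objects, and obey $i_{fg}=i_f\cdot(fi_gf^*)$. It follows that $i_1=1$. The *adjoint* of $\alpha\colon f\Rightarrow g$ is
$$\alpha^\dagger=(g^*i_f)\cdot(g^*\alpha f^*)\cdot(e_gf^*),$$
and $\alpha^{\dagger*}=\alpha^{*\dagger}$ is an axiom.

Each object has a unit $i_A\colon I\to A\otimes A^*$, a counit $e_A=i_{A^*}^*$, and a triangulator $T_A\colon(i_A\otimes A)(A\otimes e_A)\Rightarrow1$. A 2-morphism is *unitary* if its dual is its inverse. All of $\Sigma_{f,g}$, $R_{A,g}$, $R_{f,C}$, $\tilde R$, $T_A$, $i_{R_{A,C}}$ and $e_{R_{A,C}}$ are unitary.

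The triangle identities give
$$i_f\cdot(\alpha f^*)=i_g\cdot(g\alpha^\dagger),\qquad(g^*\alpha)\cdot e_g=(\alpha^\dagger f)\cdot e_f,\tag{1}$$
and either equation determines $\alpha^\dagger$. It follows that $\dagger$ reverses both compositions, commutes with tensoring by objects, and satisfies $i_f^\dagger=i_f^*$. Applying the second equation to $\alpha^*$ and taking duals gives $i_{f^*}\cdot(f^*\alpha)=i_{g^*}\cdot(\alpha^\dagger g)$, so $\alpha^{\dagger\dagger}=\alpha$.

Put $\alpha^\circ=\alpha^{\dagger*}\colon f^*\Rightarrow g^*$. This involution preserves vertical composition, reverses horizontal composition, and fixes every $i_f$ and $e_f$. If $\alpha$ is unitary then $\alpha^\circ=(\alpha^\dagger)^{-1}$, so by (1)
$$\beta=\alpha^\circ\iff i_f\cdot(\alpha\beta)=i_g.\tag{2}$$

Now let $B$ be a *self-dual* object, that is, $B^*=B$. We read stills in $\mathcal B$ by setting $\cap=i_B$, $\cup=e_B$, $X=R_{B,B}$ and $\bar X=X^*$, and we put $T=T_B$. Copies of $B$ tensored on the right are usually omitted. A subscript $k$ on a letter, or on $T$, $W$ or $V$, means $k-1$ copies of $B$ on the left. The swallowtail axiom then reads
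$$(\cap T_2^\dagger)\cdot(\Sigma_{\cap,\cap}^{-1}\cup_2)\cdot(\cap T_1)=1_\cap .$$

**Definition 2** ([BL]). The self-dual object $B$ is *unframed* if it is equipped with a unitary $W\colon\cap\Rightarrow\cap X$ such that
$$T^\dagger\cdot(W_2\cup_1)\cdot(\cap_2\bar H^{\dagger*})=T^{-1}\cdot(\cap_1i_{X_2}\cup_2)\cdot(\cap_1X_2W_2^\dagger)\cdot(H\cup_2),\tag{3}$$
where
$$H=(\cap_1X_2i_{X_1})\cdot(\cap_1\tilde R_{(B,B|B)}\bar X_1)\cdot(R_{\cap,B}\bar X_1),$$
$$\bar H=(\cap_1\bar X_2i_{\bar X_1})\cdot(\cap_1\tilde R^{\dagger*}_{(B|B,B)}X_1)\cdot(R^\dagger_{B,\cup}X_1).$$

Fix such an object for the rest of the paper.

### 3.2 Crossings Are Invertible

Give the event $1\to X^\epsilon X^{-\epsilon}$ the value $i_{X^\epsilon}$, and give its reverse the inverse value $e_{X^{-\epsilon}}$.

**Lemma 3.** *Any two sequences of Reidemeister II events between the same stills have the same value.*

*Proof.* We show by induction on length that all sequences of deletions from a word to its reduced form agree. If two first deletions are disjoint, they commute by the interchange law. If they overlap, they lie in a subword $X^\epsilon X^{-\epsilon}X^\epsilon$ and are equal by a triangle identity. In both cases the inductive hypothesis applies. Thus each still has a canonical isomorphism to its reduced form, and every insertion or deletion commutes with these isomorphisms. ∎

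From now on we identify stills along these isomorphisms. Then $X^\epsilon X^{-\epsilon}=1$, Reidemeister II events are identities, and whiskering by a word in the crossings can be undone. The identification respects both compositions, tensoring, units, $*$, $\dagger$ and natural families such as $\Sigma$. Parallel 2-morphisms are equal after the identification exactly when they are equal in $\mathcal B$.

### 3.3 The Value of a Movie

Put $L_n=X_1\cdots X_n$ and $M_n=X_n\cdots X_1$. Composing the 2-morphisms $\tilde R$ gives unitaries
$$\kappa_n\colon L_n\Rightarrow R_{B,B^n},\qquad\kappa'_n\colon M_n\Rightarrow R_{B^n,B}.$$
The axiom $(\bullet\otimes(\bullet\otimes\bullet\otimes\bullet))$ and its mirror image say that these do not depend on the bracketing. For a still $f\colon B^m\to B^n$, define
$$\lambda_f=((B\otimes f)\kappa_n)\cdot R_{B,f}\cdot(\kappa_m^{-1}(f\otimes B))\colon\ (B\otimes f)L_n\Rightarrow L_m(f\otimes B),$$
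$$\mu_f=((f\otimes B)\kappa'_n)\cdot R_{f,B}\cdot(\kappa_m'^{-1}(B\otimes f))\colon\ (f\otimes B)M_n\Rightarrow M_m(B\otimes f).$$
Thus $\lambda_f$ sweeps a strand behind $f$, and $\mu_f$ sweeps one in front of it.

**Lemma 4.** *The families $\lambda$ and $\mu$ are unitary, natural and multiplicative, and $\lambda_X=\mu_X^{-1}$. Moreover*
$$\lambda_{B^k\otimes f}=(\Sigma_{L_k,f}(B^k\otimes L_n))\cdot(L_k(B^k\otimes\lambda_f)),\tag{4}$$
$$\lambda_{f\otimes B}=(\lambda_fX_{n+1})\cdot(L_m\Sigma_{f,X}^{-1}),\tag{5}$$
*and the mirror images of these formulas hold for $\mu$.*

*Proof.* The first three properties survive conjugation by $\kappa$ and $\kappa'$. The equation $\lambda_X=\mu_X^{-1}$ is the axiom $S^+=S^-$ for the objects $B,B,B$.

For $f\colon D\to D'$, the axioms $(\bullet\otimes(\bullet\otimes\to))$ and $(\bullet\otimes(\to\otimes\bullet))$ say that $R_{B,C\otimes f}$ and $R_{B,f\otimes C}$, conjugated by $\tilde R$, are respectively
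$$(\Sigma_{R_{B,C},f}(C\otimes R_{B,D'}))\cdot(R_{B,C}(C\otimes R_{B,f})),\qquad(R_{B,f}(D'\otimes R_{B,C}))\cdot(R_{B,D}\Sigma^{-1}_{f,R_{B,C}}).$$
Take $C=B^k$ in the first and $C=B$ in the second, and use
$$\kappa_{j+l}=(\kappa_j(B^j\otimes\kappa_l))\cdot\tilde R_{(B|B^j,B^l)}.$$
The factors $\kappa_m$ and $\kappa_n$ turn $R_{B,f}$ into $\lambda_f$. The factor $\kappa_k$ passes through $\Sigma$ by naturality and cancels its inverse. This gives (4) and (5). ∎

Write $S=\mu_X\colon X_1X_2X_1\Rightarrow X_2X_1X_2$.

**Lemma 5.** *Parallel 2-morphisms of the form $uS^{\pm1}v$, with $u,v$ words in $X_1^\pm$ and $X_2^\pm$, are equal.*

*Proof.* Let $r=X_1X_2X_1\bar X_2\bar X_1\bar X_2$ and $\rho=S\bar X_2\bar X_1\bar X_2\colon r\Rightarrow1$. Our 2-morphisms can be rewritten in the form $u\rho^{\pm1}v\colon p\Rightarrow q$, and then $pq^{-1}=ur^{\pm1}u^{-1}$ in the free group on $X_1,X_2$.

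The exponent sum of $X_1$ in $r$ is $1$. So $p$ and $q$ determine the sign. Also $r$ is not a proper power, so it generates its own centralizer. Hence $(u,v)$ is determined up to replacement by $(ur^j,r^{-j}v)$. The interchange law gives $(r\rho)\cdot\rho=(\rho r)\cdot\rho$, so $r\rho=\rho r$, and this replacement changes nothing. ∎

Define the unitaries
$$\bar W=W^{-1}\bar X,\qquad V=\bar W^\circ=XW^\dagger,\qquad\bar V=W^\circ=\bar X\bar W^\dagger .$$

**Definition 6.** The *values* of events are as follows.

- The birth and the saddle have values $i_\cap$ and $e_\cap$.
- The cusps $\cap_1\cup_2\to1$ and $\cap_2\cup_1\to1$ have values $T$ and $T^\circ$.
- The kinks with targets $\cap X$, $\cap\bar X$, $X\cup$, $\bar X\cup$ have values $W$, $\bar W$, $V$, $\bar V$.
- The exchange raising $f$ above a letter $g$ on its right has value $\Sigma_{f,g}$.
- A passage moving a strand rightwards behind a letter $Y$ has value $u\lambda_Yv$. One moving a strand leftwards in front of $Y$ has value $u\mu_Yv$. Here $u,v$ are the words in the crossings of that strand that give the correct source and target.
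- Reversing an event dualizes its value.

We tensor with copies of $B$ for the extra strands, whisker by the unaffected letters, and compose vertically to obtain the value of a movie.

The words $u$ and $v$ exist and are unique, because a word in the crossings of a rear or front strand is determined, up to cancellation, by where that strand starts and ends. For a Reidemeister III event the rear and front prescriptions agree by Lemma 5. Indeed $\lambda_X=S^{-1}$, and multiplicativity gives $\lambda_{\bar X}=\bar X_2S\bar X_1$ and $\mu_{\bar X}=\bar X_1S^{-1}\bar X_2$.

The formulas of Definition 2 now read $H=\mu_\cap\bar X_1$ and $\bar H=\lambda_\cup^\dagger X_1$. Hence
$$H=\mu_\cap\bar X_1\quad\text{and}\quad\bar H^\dagger=\bar X_1\lambda_\cup\tag{6}$$
are the values of the passages $\cap_1X_2\to\cap_2\bar X_1$ and $\bar X_1\cup_2\to X_2\cup_1$.

### 3.4 Sheets Can Be Erased

**Lemma 7.** *Suppose two movies have the same first and last stills, and both have rear sheets, or both have front sheets, at the same endpoint. If their erasures have equal values, then so do the movies.*

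*Proof.* We treat rear sheets. The proof for front sheets is obtained by reversing the tensor product and using $\mu$ in place of $\lambda$.

Let $s$ be the distinguished strand in a still $D$, and let $D'$ be $D$ with $s$ deleted. Suppose $k$ strands lie to the left of $s$ at the top, and $l$ at the bottom. We define an isomorphism
$$c_D\colon(B\otimes D')L_l\Rightarrow L_kD,$$
which brings $s$ in from the far left. For a single letter, put
$$c_D=\begin{cases}1&\text{if }D\text{ is a crossing of }s,\text{ so that }L_l=L_kD,\\ \lambda_f&\text{if }D=f\otimes B\otimes B^j\text{ lies to the left of }s,\\ \Sigma_{L_k,g}&\text{if }D=B^k\otimes B\otimes g\text{ lies to the right of }s.\end{cases}$$
Extend this by $c_{DE}=((B\otimes D')c_E)\cdot(c_DE)$. By multiplicativity, the last two formulas hold for any word lying on one side of $s$.

We claim that if a movie from $D$ to $E$ has value $\alpha$ and its erasure has value $\alpha'$, then
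$$c_D\cdot(L_k\alpha)=((B\otimes\alpha')L_l)\cdot c_E.\tag{7}$$
This proves the lemma, since $c_D$ and $L_k$ are invertible.

Equation (7) is preserved by vertical composition, by inversion, and by adding strands on the right. By the interchange law it is also preserved by adding letters above and below. So we need only check single events. Since $s$ never has an extremum, there are five cases.

1. *The event lies on one side of $s$.* Then (7) is naturality of $\lambda$ or of $\Sigma$.

2. *It exchanges $f$, on the left of $s$, with $g$, on the right.* By multiplicativity, (7) is naturality of $\Sigma_{-,g}$ with respect to $\lambda_f$.

3. *It is a Reidemeister II event on $s$.* Both sides are identities. We may therefore insert and cancel crossings of $s$ in the remaining cases.

4. *It exchanges a crossing of $s$ with another letter.* By multiplicativity, an exchange with $\bar X$ is the inverse of an exchange with $X$, whiskered by crossings of $s$. So assume the crossing is $X$. If the other letter $g$ is on the right, (7) is multiplicativity of $\Sigma_{-,g}$ for $L_{k+1}=L_kX_{k+1}$. If it is on the left, (7) is (5).

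5. *It is a passage of $s$ behind a letter $Y$.* Up to inversion and whiskering by crossings of $s$, its value is $B^k\otimes\lambda_Y$. Then (7) is (4). ∎

**Lemma 8.** *If a movie has value $\alpha$, its reflections in $t$ and in $z$ have values $\alpha^*$ and $\alpha^\circ$.*

*Proof.* The first statement is part of Definition 6. For the second it suffices to treat one event. For cusps and kinks it holds by definition. For Morse and Reidemeister II events it holds because $\circ$ fixes units and counits. In the two remaining cases, let $\beta$ be the value of the reflected event; we apply (2).

Let $\alpha\colon f\Rightarrow g$ be a passage across $Y$. Then $i_f\cdot(\alpha\beta)$ and $i_g$ are values of movies in which the moving strand gives a rear or front sheet. Both movies erase to the event $1\to YY^*$, so Lemma 7 applies.

Let $\alpha\colon gf\Rightarrow fg$ be an exchange, with idle strands omitted from the notation, and let $\gamma\colon fg^*\Rightarrow g^*f$ be the exchange of $f$ with $g^*$. Naturality of $\Sigma$ with respect to $i_f$ and to $i_g$ gives
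$$i_{gf}\cdot(gf\beta)\cdot(g\gamma f^*)=i_gi_f=i_{fg}\cdot(\alpha^{-1}g^*f^*)\cdot(g\gamma f^*).$$
Cancelling $\gamma$ leaves $i_{gf}\cdot(\alpha\beta)=i_{fg}$. ∎

## 4 The Universal Property of $\mathcal T$

**Definition 9** ([BL]). A *strict monoidal 2-functor* is a 2-functor preserving $I$, tensoring with objects on either side, and tensorators. Such an $F\colon\mathcal T\to\mathcal B$ with $F(Z)=B$ *preserves braiding and duals semistrictly on the generator* if:

1. it preserves the duals of all objects, 1-morphisms and 2-morphisms, and all units $i_f$;
2. it sends $i_Z$, $R_{Z,Z}$, $T_Z$, $W_Z$ to $i_B$, $R_{B,B}$, $T$, $W$;
3. $F(R_{Z,Y})=\lambda_Y$ and $F(R_{Y,Z})=\mu_Y$ for $Y=X,\bar X,\cap,\cup$.

Since $\kappa_0=\kappa'_0=1$, $\kappa_2=\tilde R_{(B|B,B)}$ and $\kappa'_2=\tilde R_{(B,B|B)}$, the third condition is exactly conditions 7–9 of the definition in [BL].

**Theorem 10** (Baez–Langford). *Let $B$ be an unframed self-dual object of a braided monoidal 2-category with duals $\mathcal B$. There is exactly one strict monoidal 2-functor $F\colon\mathcal T\to\mathcal B$ that sends $Z$ to $B$ and preserves braiding and duals semistrictly on the generator.*

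*Proof.* **Uniqueness.** Definition 9 prescribes $F$ on objects and stills, on Morse events, Reidemeister II events and exchanges, and on $T_Z$, $W_Z$, $R_{Z,Y}$ and $R_{Y,Z}$. The last two account for all passages across an extremum, and for the Reidemeister III events with signs $+++$, $++-$ and $-++$. The second line of (d) expresses $\cap\to\cap\bar X$ in terms of $W_Z$.

Every other event is obtained from these by reflection in $z$ and $t$. In $\mathcal T$, pulling straight the two bends in the formula for $\alpha^\dagger$ shows that it is $\alpha$ given a half-turn in the $(z,t)$-plane. So these reflections are $\circ$ and $*$, which $F$ preserves. Thus $F$ is determined on every movie. The same argument shows that $\mathcal T$ is generated by $Z$ in the sense of [BL].

**Existence.** Send each still to the same word in $\mathcal B$, and each movie to its value. We must check the moves of Theorem 1. By Lemma 8 we may ignore their reflections in $z$ and $t$.

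(a) The events concerned have unitary values.

(b) These are the interchange law and naturality of $\Sigma$.

(c) These are a triangle identity and the swallowtail axiom.

(d) Put $\theta=(\cap_1i_{\cup_2})\cdot(T\cap_2)$. By definition $T^\dagger=i_{\cap_1}\cdot(\theta\cup_1)$, so a triangle identity gives $(T^\dagger\cap_1)\cdot(\cap_2e_{\cap_1})=\theta$. This is the first line. The second says $\bar W=W^{-1}\bar X$ and $W=\bar W^{-1}X$. The last two are the equations (1) for $W$ and $\bar W$, since $V=XW^\dagger$ and $\bar V=\bar X\bar W^\dagger$.

(e) This is Lemma 7.

(f) The four passages in the long movie are whiskerings of $B\otimes\lambda_\cap$, $\mu_\cup$, $\lambda_\cap$ and $B\otimes\mu_\cup$. Its exchange is $\Sigma_{X,\bar X}=\bar X_3\Sigma_{X,X}^{-1}\bar X_3$. By the interchange law its value is
$$(\cap_3\varphi)\cdot(\cap_3X_2\Sigma_{X,X}^{-1}X_2\cup_3)\cdot(\psi\cup_3),$$
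where
$$\varphi=\mu_\cup\cdot(X_2X_1(B\otimes\mu_\cup)),\qquad\psi=((B\otimes\lambda_\cap)X_1X_2)\cdot\lambda_\cap .$$
Consider the two isomorphisms
$$p=((B\otimes\kappa_2)\kappa_2)\cdot\tilde R_{(B,B|B^2)}\colon\ X_2X_3X_1X_2\Rightarrow R_{B^2,B^2},$$
$$q=(\kappa'_2(B\otimes\kappa'_2))\cdot\tilde R_{(B^2|B,B)}\colon\ X_2X_1X_3X_2\Rightarrow R_{B^2,B^2}.$$
The axioms $(\to\otimes(\bullet\otimes\bullet))$, $((\bullet\otimes\bullet)\otimes(\bullet\otimes\bullet))$ and $((\bullet\otimes\bullet)\otimes\to)$ say, respectively, that
$$\varphi=R_{\cup,B^2}\cdot(q^{-1}\cup_3),\qquad X_2\Sigma_{X,X}^{-1}X_2=q\cdot p^{-1},\qquad\psi=(\cap_3p)\cdot R_{B^2,\cap}.$$
So $p$ and $q$ cancel. Since $R_{I,\cap}$ and $R_{\cup,I}$ are identities, the axiom $(\to\otimes\to)$ for $\cup$ and $\cap$ identifies what remains:
$$(\cap_3R_{\cup,B^2})\cdot(R_{B^2,\cap}\cup_3)=\Sigma_{\cup,\cap}\cdot\Sigma_{\cap,\cup}.$$
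The right side is the value of the pair of exchanges.

(g) Reflection in both $z$ and $t$ changes the sign $\epsilon$, so take $\epsilon=+$. The pair of cusps has value $T\cdot T^\dagger$. By (6), the first long movie has value
$$(\cap_1V_2)\cdot(H\cup_2)\cdot(\cap_2\bar H^\dagger)\cdot(W_2^{-1}\cup_1),$$
which equals $T\cdot T^\dagger$ by (3).

It remains to compare the two long movies. Substitute (6), $\bar W=W^{-1}\bar X$ and $\bar V^{-1}=\bar XV$, and use the interchange law. Their values become
$$\big[\cap_1\big(V_2\cdot(X_2\lambda_\cup)\big)\big]\cdot\big[\big((\mu_\cap X_2)\cdot W_2^{-1}\big)\cup_1\big]$$
and
$$\big[\cap_1\big(\lambda_\cup\cdot(X_1X_2V_1)\big)\big]\cdot\big[\big((W_1^{-1}X_2X_1)\cdot\mu_\cap\big)\cup_1\big].$$
Naturality of $\lambda$ with respect to $V$, and of $\mu$ with respect to $W^{-1}$, gives
$$\lambda_\cup\cdot(X_1X_2V_1)=V_2\cdot(X_2\lambda_\cup)\cdot(\lambda_X\cup_1),$$
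$$(W_1^{-1}X_2X_1)\cdot\mu_\cap=(\cap_1\mu_X)\cdot(\mu_\cap X_2)\cdot W_2^{-1}.$$
Since $\lambda_X\cdot\mu_X=1$, the two values agree.

Thus $F$ is well defined. By construction it is a 2-functor that commutes with tensoring by objects. It preserves the tensorators and units of letters, and hence those of all stills, because they obey the same composition laws in $\mathcal T$ and $\mathcal B$.

It preserves duals of 1- and 2-morphisms by construction. It preserves duals of objects because $B^*=B$ and $I^*=I^*\otimes I^{**}=(I^*\otimes I)^*=I$. Finally, conditions 2 and 3 of Definition 9 hold by Section 2.3 and Definition 6. ∎

## 5 Conclusions

The proof shows where the less familiar axioms are needed. The law (3) for the writhing is used only when a branch point passes through a cusp. The axioms $(\to\otimes\to)$ and $((\bullet\otimes\bullet)\otimes(\bullet\otimes\bullet))$ are used only when one fold passes behind another.

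Two directions remain open to this method. Lemma 7 uses no property of the triangulator or the writhing, so it should also be useful for oriented and framed 2-tangles. It also needs very little information about the moves in (e). One may therefore hope to replace Theorem 1 by a coarser statement, in which degenerations involving a fold-free outer sheet are never classified.

## References

[BD] J. Baez and J. Dolan, Higher-dimensional algebra and topological quantum field theory, *J. Math. Phys.* 36 (1995), 6073–6105.

[BL] J. Baez and L. Langford, Higher-dimensional algebra IV: 2-tangles, *Adv. Math.* 180 (2003), 705–764; arXiv:math/9811139.

[BN] J. Baez and M. Neuchl, Higher-dimensional algebra I: braided monoidal 2-categories, *Adv. Math.* 121 (1996), 196–244.

[CRS] J. S. Carter, J. H. Rieger and M. Saito, A combinatorial description of knotted surfaces and their isotopies, *Adv. Math.* 127 (1997), 1–51.

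[C] S. Crans, Generalized centers of braided and sylleptic monoidal 2-categories, *Adv. Math.* 136 (1998), 183–223.

[F] J. Fischer, 2-categories and 2-knots, *Duke Math. J.* 75 (1994), 493–526.

[FY] P. Freyd and D. Yetter, Braided compact closed categories with applications to low dimensional topology, *Adv. Math.* 77 (1989), 156–182.

[G] N. Gurski, Loop spaces, and coherence for monoidal and braided monoidal bicategories, arXiv:1102.0981.

[KV] M. Kapranov and V. Voevodsky, 2-categories and Zamolodchikov tetrahedra equations, *Proc. Sympos. Pure Math.* 56, Part 2 (1994), 177–259.

[KS] G. M. Kelly and R. Street, Review of the elements of 2-categories, *Lecture Notes in Math.* 420 (1974), 75–103.

[KT] V. Kharlamov and V. Turaev, On the definition of the 2-category of 2-knots, *Amer. Math. Soc. Transl. Ser. 2* 174 (1996), 205–221.

[S] M. C. Shum, Tortile tensor categories, *J. Pure Appl. Algebra* 93 (1994), 57–110.

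[T] V. Turaev, Operator invariants of tangles, and R-matrices, *Math. USSR-Izv.* 35 (1990), 411–444.

[V] D. Verdon, Coherence for braided and symmetric pseudomonoids, arXiv:1705.09354.
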